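\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\defeq}{\overset{\text{def}}{=}}
\newcommand{\bs}[1]{\mathbf{#1}}

\begin{document}

\title{On Computation with Cooperative Transmitters:\\ A Short Proof of the Inner Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two transmitters each observe one of two correlated sources. The first may talk to the second, and both then talk to a receiver that must compute a function of the sources. Sefidgaran and Tchamkerten gave a general inner bound to the rate region of this network.

This paper gives a short, self-contained proof of that bound, including its cardinality bounds. The auxiliary sequences are selected by exponential races, which makes them exactly i.i.d., and all four rate constraints come from one count of the sequences whose clocks are small. No covering, packing, Markov, or Poisson matching lemma is used, and there are no auxiliary rates to eliminate.
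\end{abstract}

\section{Introduction}

The simplest distributed computation problem is to recover the sources themselves. Slepian and Wolf \cite{SW} solved it, and Cover \cite{Cover} reduced the achievability proof to random binning and a count of typical sequences. Orlitsky and Roche \cite{OR} later solved the point-to-point problem for arbitrary functions in terms of characteristic graphs. Networks with a link between the transmitters were studied by Kaspi and Berger \cite{KB} and by Cuff, Su, and El Gamal \cite{CSE}.

Sefidgaran and Tchamkerten \cite{ST} considered a network that contains these configurations. Transmitter-$X$ sends a private message to transmitter-$Y$ at rate $R_0$, after which the two address the receiver at rates $R_X$ and $R_Y$. Their main result \cite[Theorem~1]{ST} is an inner bound with four auxiliary random variables. Its proof builds superposition codebooks with four auxiliary rates, applies the covering lemma to each, and bounds the decoding errors conditionally on the selected indices. It also needs codewords selected at different terminals to be jointly typical, which is a form of the Markov lemma \cite[Chapter~12]{EK}.

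Several general methods have since been developed for bounds of this kind. Yassaee, Aref, and Gohari \cite{YAG} approximate the output statistics of random binning in total variation, and Lee and Chung \cite{LC} prove a typicality-based theorem for general networks. Li and El Gamal \cite{LE} select codewords by an exponential race. Li and Anantharam \cite{LA} also decode by a race, and their Poisson matching lemma controls one race given the winner of another. The closest work is that of Liu and Li \cite{LL}, who pass from a generalized matching lemma to a refinement lemma and then to a network theorem. They obtain the cascade case $R_X=0$ from that theorem by splitting an encoder and applying Fourier--Motzkin elimination. We know of no written proof of the full bound other than the one in \cite{ST}.

This paper proves the full bound by an argument close in length and form to Cover's. We select sequences by races and declare a sequence to be a codeword when its clock is below a fixed threshold. Then:
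\begin{itemize}
\item the selected sequences are exactly i.i.d., so their joint typicality is the law of large numbers;
\item the winner of a race has a small clock, so it is a codeword;
\item each decoder's list of candidates is counted without conditioning on which codeword won, so no matching lemma is needed.
\end{itemize}

The ingredients are borrowed. The race is that of \cite{LE}, also known as the Gumbel-max trick. Exact sampling followed by hashing against a list of candidates is due to Braverman and Rao \cite{BR}; see Anshu and Yao \cite{AY} for two senders. Writing each rate as a Slepian--Wolf rate minus a discount follows \cite{YAG}. The cardinality argument is the usual Carath\'eodory reweighting \cite[Appendix~C]{EK}, also used in \cite{ST}. Our contribution is the way these are combined, and no result of the cited works is assumed.

Section~\ref{sec:prelim} gives the definitions and two elementary facts, Section~\ref{sec:results} states the theorem, and Section~\ref{sec:analysis} proves it.

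\section{Problem Statement and Preliminaries}\label{sec:prelim}

All alphabets are finite and are written in calligraphic letters. Boldface denotes sequences of length $n$. The letter $p$ denotes a distribution as well as its $n$-fold product, and functions act on sequences letter by letter. The sources $(\bs X,\bs Y)$ are i.i.d.\ according to $p(x,y)$, and the function to be computed is $f:\mathcal X\times\mathcal Y\to\mathcal F$.

\begin{definition}[Code, Achievability]
An $(n,R_0,R_X,R_Y)$ code specifies messages
$$M_0=\varphi_0(\bs X),\qquad M_X=\varphi_X(\bs X),\qquad M_Y=\varphi_Y(M_0,\bs Y),$$
where $M_j$ takes at most $2^{nR_j}$ values, and an estimate $\psi(M_X,M_Y)\in\mathcal F^n$. The triple $(R_0,R_X,R_Y)$ is achievable if there are such codes for which $P(\psi(M_X,M_Y)\neq f(\bs X,\bs Y))\to0$ as $n\to\infty$.
\end{definition}

\begin{definition}[Conditional Characteristic Graph \cite{ST}]
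Suppose $H(f(X,Y)|L,K)=0$. The graph $G_{L|K}$ has vertex set $\mathcal L$, and $l,l'$ are adjacent if, for some $k,x,y,x',y'$,
$$p(l,k,x,y)\,p(l',k,x',y')>0\quad\text{and}\quad f(x,y)\ne f(x',y').$$
The notation $L\in V\in\mathrm M(\Gamma(G_{L|K}))$ means that the values of $V$ are independent sets of $G_{L|K}$ and that $P(L\in V)=1$. The symbol $\mathrm M$ stands for multisets \cite{ST11}: distinct values of $V$ may be copies of the same set.
\end{definition}

Given a joint distribution and $\delta>0$, call a tuple of sequences \emph{typical} if each of its sub-tuples $\bs d$, corresponding to variables $D$, satisfies $|-\frac1n\log_2p(\bs d)-H(D)|\le\delta$. By the law of large numbers, an i.i.d.\ tuple is typical with probability tending to one. If $(\bs b,\bs c)$ is typical, then
\begin{equation}\label{eq:typ}
2^{-n(H(B|C)+2\delta)}\le p(\bs b|\bs c)\le 2^{-n(H(B|C)-2\delta)}.
\end{equation}
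Hence, for each $\bs c$, at most $2^{n(H(B|C)+2\delta)}$ values $\bs b$ make $(\bs b,\bs c)$ typical.

The only other probabilistic tool is the following textbook fact.

\begin{lemma}[Exponential Race]\label{lem:race}
Let $q$ be a distribution on a finite set, and let the clocks $\tau(z)$ be independent exponential random variables of mean one. Let $Z$ minimize $\tau(z)/q(z)$ over the support of $q$. Then $Z\sim q$, and $P(\tau(Z)>s\,q(Z))=e^{-s}$ for all $s\ge0$.
\end{lemma}

\begin{IEEEproof}
The ratios are independent exponentials with rates $q(z)$, so
$$P(Z=z,\ \tau(z)/q(z)>s)=\int_s^\infty q(z)e^{-q(z)r}\prod_{z'\ne z}e^{-q(z')r}\,dr=q(z)e^{-s}.$$
\end{IEEEproof}

\section{Results}\label{sec:results}

We prove the following statement, which is \cite[Theorem~1]{ST}.

\begin{theorem}[Inner Bound]\label{th:main}
Let $T,U,V,W$ satisfy the Markov chains
\begin{equation}\label{eq:markov}
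T-U-X-Y,\qquad V-(X,T)-(U,Y)-W
\end{equation}
and the graph conditions
\begin{equation}\label{eq:sets}
(T,X)\in V\in\mathrm M(\Gamma(G_{T,X|T,U,Y})),\qquad
(T,U,Y)\in W\in\mathrm M(\Gamma(G_{T,U,Y|T,V})).
\end{equation}
Then $(R_0,R_X,R_Y)$ is achievable if
\begin{equation}\label{eq:rates}
\begin{aligned}
R_0&>r_0\defeq I(X;U|Y)\\
R_X&>r_X\defeq I(V;X|T,W)\\
R_Y&>r_Y\defeq I(U,Y;W|V,T)\\
R_S\defeq R_X+R_Y&>r_S\defeq I(X,Y;V,T,W)+I(U;W|V,X,T,Y).
\end{aligned}
\end{equation}
The union of these regions over all such $T,U,V,W$ is unchanged if one also requires
\begin{equation}\label{eq:card}
|\mathcal T|\le|\mathcal X|+4,\qquad
|\mathcal V|\le(|\mathcal X|+4)|\mathcal X|+1,\qquad
|\mathcal W|\le|\mathcal U||\mathcal Y|+1.
\end{equation}
\end{theorem}

The proof gives \eqref{eq:card} with $|\mathcal X|+3$ in place of $|\mathcal X|+4$. Remark~\ref{rem:U}, which is not needed for the theorem, adds a bound on $|\mathcal U|$. The converses and the rate distortion results of \cite{ST} are separate theorems and are not revisited here.

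\section{Analysis}\label{sec:analysis}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
The chains \eqref{eq:markov} are equivalent to $T-U-X$ together with
\begin{equation}\label{eq:fact}
p(x,y,t,u,v,w)=p(x,y)\,p(t|x)\,p(u|t,x)\,p(v|t,x)\,p(w|u,y).
\end{equation}
For $Z\in\{T,U,V,W\}$ let $A_Z$ denote the variables on which $Z$ is conditioned in \eqref{eq:fact}, that is,
$$A_T=X,\qquad A_U=A_V=(T,X),\qquad A_W=(U,Y),$$
and let $h_Z\defeq H(Z|A_Z)$. Each bound in \eqref{eq:rates} has the form $r_j=H(B_j|C_j)-\sum_{Z\in B_j}h_Z$:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|l}
j&B_j&C_j&r_j\\ \hline
0&(T,U)&Y&H(T,U|Y)-h_T-h_U\\
X&V&(T,W)&H(V|T,W)-h_V\\
Y&W&(T,V)&H(W|T,V)-h_W\\
S&(T,V,W)&\emptyset&H(T,V,W)-h_T-h_V-h_W
\end{array}
\end{equation}
The first row holds because $h_T+h_U=H(T,U|X,Y)$ and $I(X;T|U,Y)=0$. The next two hold because $h_V=H(V|T,W,X)$ and $h_W=H(W|T,V,U,Y)$. The last holds because
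$$h_T+h_V+h_W=H(T,V|X,Y)+H(W|T,V,X,Y,U)=H(T,V,W|X,Y)-I(U;W|V,X,T,Y).$$

Next, \eqref{eq:sets} implies that $f(X,Y)=g(T,V,W)$ almost surely, for some function $g$. Indeed, take two points $(x,y,t,u,v,w)$ and $(x',y',t,u',v,w)$ of positive probability. If $(u,y)\ne(u',y')$, then $(t,u,y)$ and $(t,u',y')$ are nonadjacent vertices in $w$ that both occur with $(t,v)$. If $(u,y)=(u',y')$ and $x\ne x'$, then $(t,x)$ and $(t,x')$ are nonadjacent vertices in $v$ that both occur with $(t,u,y)$. In either case $f(x,y)=f(x',y')$.

\medskip
\noindent\textit{Code Construction:}
Fix $\delta>0$ with $11\delta<\min_j(R_j-r_j)$. For each $Z\in\{T,U,V,W\}$, give every sequence $\bs z\in\mathcal Z^n$ an exponential clock $\tau_Z(\bs z)$ of mean one. Let $\phi_0,\phi_X,\phi_Y$ assign the pairs $(\bs t,\bs u)$, $(\bs t,\bs v)$, $(\bs t,\bs w)$ uniformly at random to $\lfloor2^{nR_0}\rfloor$, $\lfloor2^{nR_X}\rfloor$, $\lfloor2^{nR_Y}\rfloor$ bins, respectively. All clocks and bin indices are independent of one another and of the sources.

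Let $\sigma_Z(\bs a)$ be the sequence $\bs z$ that minimizes $\tau_Z(\bs z)/p(\bs z|\bs a)$, and define
\begin{equation}\label{eq:ideal}
\bs T=\sigma_T(\bs X),\qquad \bs U=\sigma_U(\bs T,\bs X),\qquad \bs V=\sigma_V(\bs T,\bs X),\qquad \bs W=\sigma_W(\bs U,\bs Y).
\end{equation}
Each step uses fresh clocks. By Lemma~\ref{lem:race} and \eqref{eq:fact}, the tuple $(\bs X,\bs Y,\bs T,\bs U,\bs V,\bs W)$ is therefore \emph{exactly} i.i.d.\ according to $p$.

Call $\bs z\in\mathcal Z^n$ a \emph{codeword} if
$$\tau_Z(\bs z)\le2^{-n(h_Z-3\delta)}.$$
Since $1-e^{-a}\le a$, a given sequence is a codeword with probability at most $2^{-n(h_Z-3\delta)}$. Call a tuple of sequences \emph{plausible} if it is typical and its auxiliary sequences are all codewords. Sub-tuples of a plausible tuple are plausible.

\medskip
\noindent\textit{Encoding:}
Transmitter-$X$ computes $\bs T,\bs U,\bs V$ and sends $M_0=\phi_0(\bs T,\bs U)$ and $M_X=\phi_X(\bs T,\bs V)$. Transmitter-$Y$ finds the unique $(\bs t,\bs u)$ in bin $M_0$ for which $(\bs t,\bs u,\bs Y)$ is plausible, and sends $M_Y=\phi_Y(\bs t,\sigma_W(\bs u,\bs Y))$.

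\medskip
\noindent\textit{Decoding:}
The receiver finds the unique plausible $(\bs t,\bs v,\bs w)$ with $\phi_X(\bs t,\bs v)=M_X$ and $\phi_Y(\bs t,\bs w)=M_Y$, and outputs $g(\bs t,\bs v,\bs w)$. A terminal that finds no candidate, or more than one, outputs a fixed default.

\medskip
\noindent\textit{Probability of Error:}
All events below refer to the sequences \eqref{eq:ideal}, which are defined whether or not decoding succeeds.

If the tuple $(\bs X,\bs Y,\bs T,\bs U,\bs V,\bs W)$ is typical but one of its auxiliary sequences $\bs Z$ is not a codeword, then \eqref{eq:typ} gives $\tau_Z(\bs Z)>2^{n\delta}p(\bs Z|\bs A_Z)$. By Lemma~\ref{lem:race}, this inequality has probability $\exp(-2^{n\delta})$. Hence the tuple is plausible with probability tending to one.

When it is plausible, the output is $g(\bs T,\bs V,\bs W)=f(\bs X,\bs Y)$ unless one of the following occurs.
\begin{itemize}
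\item Some $(\bs t,\bs u)\ne(\bs T,\bs U)$, with $(\bs t,\bs u,\bs Y)$ plausible, lies in bin $\phi_0(\bs T,\bs U)$. Call this event $\mathcal E_0$.
\item Some plausible $(\bs t,\bs v,\bs w)\ne(\bs T,\bs V,\bs W)$ has $\phi_X(\bs t,\bs v)=\phi_X(\bs T,\bs V)$ and $\phi_Y(\bs t,\bs w)=\phi_Y(\bs T,\bs W)$. Call this event $\mathcal E_X$ if $(\bs t,\bs w)=(\bs T,\bs W)$, call it $\mathcal E_Y$ if $(\bs t,\bs v)=(\bs T,\bs V)$, and call it $\mathcal E_S$ if neither holds.
\end{itemize}
In the notation of \eqref{eq:table}, the competitor in $\mathcal E_j$ is a value $\bs b$ of $\bs B_j$ for which $(\bs b,\bs C_j)$ is plausible. Let $N_j$ be the number of all such values, the true one included. Given the sources and the clocks, each competitor falls in the required bin, or pair of bins, with probability at most $4\cdot2^{-nR_j}$, where the factor $4$ accounts for rounding. Thus
$$P(\mathcal E_j)\le4\cdot2^{-nR_j}\,\mathbb E N_j.$$

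The key observation is that \emph{$\bs C_j$ is independent of the clocks of the variables in $B_j$}. Indeed, $\bs Y$ involves no clocks, $(\bs T,\bs W)$ is computed without $\tau_V$, $(\bs T,\bs V)$ is computed without $\tau_W$, and $C_S$ is empty. Given $\bs C_j$, at most $2^{n(H(B_j|C_j)+2\delta)}$ values $\bs b$ are typical with it, and each consists of codewords with probability at most $\prod_{Z\in B_j}2^{-n(h_Z-3\delta)}$. As $B_j$ has at most three members, \eqref{eq:table} gives
$$\mathbb EN_j\le2^{n(r_j+11\delta)}.$$
By the choice of $\delta$, all four probabilities $P(\mathcal E_j)$ tend to zero. For each $n$, some realization of the clocks and bins does at least as well as the average, and this realization is the required code.

\medskip
\noindent\textit{Cardinalities:}
Discard letters of probability zero and fix $Z\in\{T,V,W\}$. Consider weights $\lambda:\mathcal Z\to[0,\infty)$ such that
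\begin{equation}\label{eq:lambda}
\sum_z\lambda(z)p(z|a)=1\quad\text{for every value $a$ of $A_Z$ with $p(a)>0$},
\end{equation}
and let $p_\lambda\defeq\lambda(z)\,p(x,y,t,u,v,w)$. This replaces one factor of \eqref{eq:fact} by another conditional distribution. It preserves the law of $(X,Y)$ and the conditional law of all variables given $Z$. If $Z$ is $V$ or $W$, it also preserves the joint law of the other five variables. In all cases the form \eqref{eq:fact} and $p(x|t,u)$ are preserved, so \eqref{eq:markov} holds. The support can only shrink, so neither graph gains an edge, and \eqref{eq:sets} holds once any lost vertices are deleted from the sets.

The four bounds can be written as
\begin{align*}
r_0&=H(X|Y)-H(X|T,U,Y)\\
r_X&=H(X|T,W)-H(X|T,V,W)\\
r_Y&=H(U,Y|T,V)-H(U,Y|T,V,W)\\
r_S&=H(X,Y)+H(U|T,V,X,Y)-H(X,Y,U|T,V,W).
\end{align*}
Each term is either unchanged by $\lambda$ or conditioned on $Z$, hence linear in $\lambda$. So all four bounds are affine in $\lambda$.

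Add to \eqref{eq:lambda} the equations that hold the following quantities at their original values: $r_0,r_X,r_Y$ if $Z=T$; $r_Y$ if $Z=V$; and $r_X$ if $Z=W$. The solutions form a bounded polytope that contains $\lambda\equiv1$. Choose a vertex that minimizes $r_S$. Then none of the four bounds has increased, because by \eqref{eq:table} neither $r_0$ nor $r_S-r_X$ involves $V$, and neither $r_0$ nor $r_S-r_Y$ involves $W$.

A vertex has no more nonzero coordinates than there are equations. Applying this step to $T$, $V$, and $W$ in turn therefore gives
$$|\mathcal T|\le|\mathcal X|+3,\qquad|\mathcal V|\le|\mathcal T||\mathcal X|+1,\qquad|\mathcal W|\le|\mathcal U||\mathcal Y|+1.$$
The last two steps leave the other alphabets unchanged, so \eqref{eq:card} follows.
\end{IEEEproof}

\begin{remark}\label{rem:U}
Theorem~\ref{th:main} leaves $|\mathcal U|$, and with it $|\mathcal W|$, unbounded. One may also require $|\mathcal U|\le|\mathcal T||\mathcal X|+2$. To see this, reweight with $Z=U$ just after the step for $T$. This preserves \eqref{eq:markov}, \eqref{eq:sets}, and the law of $(X,Y,T,V)$. Hence $r_0$ is affine in $\lambda$ and, by \eqref{eq:table}, $r_S-r_Y$ is constant and $r_Y$ is concave. By Gibbs' inequality, $r_X$ is at most the affine function $\mathbb E_{p_\lambda}[-\log_2p(V|T,W)]-h_V$, with equality at $\lambda\equiv1$. Hold this function and $r_0$ fixed, and minimize $r_Y$. A concave function attains its minimum at a vertex, which gives the bound.
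\end{remark}

\end{document}
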